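# A SHORT PROOF OF THE EXACT STABILITY CRITERION FOR POLYGONAL GROWTH SHAPES

Claude

*Autonomous unpublished manuscript*

Gravner and Griffeath determined which monotone growth cellular automata (CA) in the plane keep their polygonal limit shape under small random perturbations. They also showed that the corners of the random set lag by a bounded, logarithmic or linear amount, according to a geometric criterion. We give a short, self-contained proof of their theorem in all three cases. Stability follows from a count of connected sets which contain many errors, and instability from a first moment estimate. The local regularity and symmetry hypotheses of the original theorem are not needed.

**1. Introduction.** When the updates of a deterministic growth rule are delayed at random, one expects the growth to slow down. Durrett and Liggett [3] found that this need not happen in every direction: in Richardson's model with rare delays, the limit shape shares four segments with the boundary of the deterministic diamond, although it misses the corners. Gravner and Griffeath [6] discovered that for many nonadditive rules even the corners keep their speed, so that the shape does not change at all. They called this *exact stability*, and their main result ([6], Theorem 2) characterizes the rules which have it. Our purpose is to give a simpler proof of that result.

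Here is the setting. Fix a finite neighborhood $\mathcal N\subset\mathbf Z^2$ with $0\in\mathcal N=-\mathcal N$, and declare some of its subsets *sufficient*. We always assume that supersets of sufficient sets are sufficient, that $\{0\}$ is sufficient, and that $\varnothing$ is not. The CA is the monotone map

$$\mathcal T(A)=\{x\in\mathbf Z^2: x+S\subset A\text{ for some sufficient }S\}.$$

Let $0<p<1$, and let $E$ be a random set of space-time sites, called *errors*, which contains each site $(x,t)$ independently with probability $1-p$. The *standard $p$-perturbation* of $\mathcal T$ is

$$A_t=A_{t-1}\cup\{x\in\mathcal T(A_{t-1}):(x,t)\notin E\}.$$

The initial set $A_0$ is finite and *fills space*, meaning that $\bigcup_t\mathcal T^t(A_0)=\mathbf Z^2$.

For $k\in\mathbf R^2$, put

$$w(k)=\max_{S\text{ sufficient}}\ \min_{s\in S}\ \langle k,-s\rangle .$$

For a unit vector $k$, this is the speed of a half-plane with outward normal $k$. The CA is *supercritical* if $w(k)>0$ for all $k\ne0$. In that case define

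$$K=\{k:w(k)\le1\},\qquad L=\{x:\langle k,x\rangle\le1\text{ for all }k\in K\},\qquad \partial K'=\partial K\cap\partial(\mathrm{co}(K)).$$

The sets $K$ and $L$ are called $K_{1/w}$ and $L_1$ in [6], and $L$ is the limit shape of the unperturbed CA [5, 11]. As $w$ is linear on each of finitely many sectors, $K$ is a star-shaped polygon with boundary $\{w=1\}$, and $L$ is a convex polygon with $0$ in its interior. The set $\partial K'$ is a finite union of points and segments, and it contains every vertex of $\mathrm{co}(K)$. Thus exactly one of the cases below occurs, and Case 1 means that $\partial K'$ is the vertex set of $\mathrm{co}(K)$.

THEOREM 1. *Let $A_t$ be the standard $p$-perturbation of a supercritical CA, started from a finite set which fills space. Consider these properties:*

(S1) *Almost surely, $A_t/t\to L$ in the Hausdorff metric.*

(S2) *For each $\varepsilon>0$ there is an $M$ such that $P(\mathrm{dist}(x,A_t)\le M)\ge1-\varepsilon$ for all $t$ and all $x\in tL$.*

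(S3) *For some constant $C$, almost surely $(t-C\log t)L\cap\mathbf Z^2\subset A_t$ for all large $t$.*

*There is a $p_0<1$, depending only on $\mathcal T$, for which the following is true.*

Case 1. *If $\partial K'$ is finite and has no three collinear points, then* (S1), (S2) *and* (S3) *hold for $p\ge p_0$.*

Case 2. *If $\partial K'$ is finite and has three collinear points, then* (S1) *and* (S3) *hold for $p\ge p_0$. For every $p<1$, there are $c>0$ and a corner $z$ of $L$ such that, almost surely, $\mathrm{dist}(tz,A_t)\ge c\log t$ for all large $t$. In particular,* (S2) *fails.*

Case 3. *If $\partial K'$ contains a segment, then for every $p<1$ there are $c>0$ and a corner $z$ of $L$ such that, almost surely, $\mathrm{dist}(tz,A_t)\ge ct$ for all large $t$. In particular,* (S1) *fails.*

The only earlier proof we know is the one in [6]. In Cases 1 and 2 it builds rounded wedges from a duality between the edges of $K$ and the points of $\mathcal N$. The dynamics in each wedge, observed in blocks of time, is compared with a Toom rule, whose contour theorem is quoted. The wedges are then glued together by dependent oriented percolation, and local regularity is used to fill the remaining gaps. Case 3 is handled by constructing invariant concave wedges and comparing with an auxiliary interface, which is controlled by last passage percolation.

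We work directly with the space-time clusters of vacant sites inside a growing rounded polygon. Near each corner, an explicit formula gives two functions, each of which can be increased by stepping from a vacant site that is not an error to a vacant predecessor (Lemma 3.1). A short induction turns this into connected sets with a positive density of errors (Lemma 4.1). Such sets are small, so no cluster ever feels two corners, and there is nothing to glue. No result on Toom rules, percolation or half-space velocities is quoted.

Several ideas are borrowed. Rounding the corners, cutting them on a logarithmic scale in Case 2, and bringing in Toom's method all come from [6], as does, in essence, the logarithmic lower bound. Lemma 4.1 adapts Toom's argument [9] (see [10] for its use on growing surfaces), following the cluster decomposition of Berman and Simon [2] and Gács [4]. The special simplicity of the case of two functions is also exploited in the Toom cycles of Swart, Szabó and Toninelli [8]. Following clusters as they merge is a device of Aizenman and Lebowitz [1], and the exponential moment used in Case 3 is standard for branching random walks [7]. Our contribution is the pair of nonlinear functions in Lemma 3.1, together with a form of Toom's argument that accepts them and applies to one cluster at a time.

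Section 2 settles Case 3. Section 3 contains the geometry needed for Cases 1 and 2, which are proved in Section 4. Section 5 comments on the hypotheses. Unnumbered constants $C$ and $c$ may change from line to line.

**2. Lack of exact stability in Case 3.** The speed function enters the proof through the following observation.

LEMMA 2.1. *Let $k\in\mathbf R^2$, $x\in\mathbf Z^2$ and $A\subset\mathbf Z^2$.*

(1) *If $x\in\mathcal T(A)$, then $x-s\in A$ for some $s\in\mathcal N$ with $\langle k,s\rangle\le w(k)$.*

(2) *If $x\notin\mathcal T(A)$, then $x-s\notin A$ for some $s\in\mathcal N$ with $\langle k,s\rangle\ge w(k)$.*

PROOF. For (1), take a sufficient $S$ with $x+S\subset A$, and minimize $\langle k,s\rangle$ over $s\in-S$. For (2), take an $S$ which attains the maximum defining $w(k)$, and note that $x+S\not\subset A$. □

By (1), if $k\in K$, then applying $\mathcal T$ to a finite set raises the maximum of $\langle k,\cdot\rangle$ by at most $1$. Fix $r$ with $A_0\subset rL$. Then

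$$A_t\subset\mathcal T(A_{t-1})\subset(t+r)L.\tag{2.1}$$

For a given $k\in\partial K'$, define the *lag*

$$Z_t=t-\max_{x\in A_t}\langle k,x\rangle .$$

It is nondecreasing, and $Z_0\ge-r$. Since $k\in\partial(\mathrm{co}(K))$, the maximum of $\langle k,\cdot\rangle$ on $L$ equals $1$. If $z$ is a corner at which it is attained, then

$$\mathrm{dist}(tz,A_t)\ge Z_t/|k|.\tag{2.2}$$

PROOF OF THEOREM 1 IN CASE 3. For distinct $s,s'\in\mathcal N$, the equations $\langle k,s\rangle=\langle k,s'\rangle=1$ have at most one solution $k$. As $\partial K'$ is infinite and $w=1$ on it, we can choose $k\in\partial K'$ so that exactly one $s_0\in\mathcal N$ has $\langle k,s_0\rangle=1$.

Let $x\in A_t$, and suppose that $x-s\notin A_{t-1}$ for every $s\in\mathcal N$ with $\langle k,s\rangle<1$. Taking $s=0$ shows that $(x,t)$ is not an error, and Lemma 2.1(1) gives $x-s_0\in A_{t-1}$. Therefore

$$P(x\in A_t)\le p\,P(x-s_0\in A_{t-1})+\sum_{s\in\mathcal N:\langle k,s\rangle<1}P(x-s\in A_{t-1}).$$

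It follows that $W_t=\sum_xe^{\theta(\langle k,x\rangle-t)}P(x\in A_t)$ satisfies $W_t\le\mu W_{t-1}$, where

$$\mu=p+\sum_{s\in\mathcal N:\langle k,s\rangle<1}e^{\theta(\langle k,s\rangle-1)}.$$

Choose $\theta>0$ so large that $\mu<1$. Then $P(Z_t\le ct)\le e^{\theta ct}W_t\le W_0(\mu e^{\theta c})^t$, which is summable for small $c>0$. The Borel–Cantelli lemma and (2.2) finish the proof. □

**3. Rounded corners.** From now on $\partial K'$ is finite. List its points counterclockwise as $k_1,\dots,k_m$, with indices modulo $m\ge3$. Put $\|x\|=\max_j\langle k_j,x\rangle$, so that $L=\{x:\|x\|\le1\}$.

We first choose numbers $q_j$ so that the polygon

$$Q=\{x:\langle k_j,x\rangle\le1-q_j\text{ for all }j\}$$

has an edge with outward normal $k_j$ for every $j$. In Case 1 take all $q_j=0$, so that $Q=L$. In Case 2 take $q_j=1-\rho|k_j|$, with $\rho>0$ so small that all $q_j\in[1/2,1]$; then $Q$ is circumscribed about the circle of radius $\rho$. Let $q=\max_jq_j$.

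Two constants $R$ and $\Lambda$, depending only on $\mathcal T$, will be fixed in Lemmas 3.1 and 3.2, in that order. Let $t_0\ge3$ be any integer with $t_0\ge\Lambda\log t_0$, and let $V=\mathbf Z^2\times\{t_0,t_0+1,\dots\}$. For $t>t_0$, the *predecessors* of $(x,t)$ are the sites $(x-s,t-1)$, $s\in\mathcal N$. Joining each site to its predecessors makes $V$ a graph with degrees at most $2|\mathcal N|$. The functions

$$\ell_j(x,t)=t-q_j\Lambda\log t-\langle k_j,x\rangle$$

change by at most $C_0=2+\max_{j,s}|\langle k_j,s\rangle|$ along an edge of this graph. The inequalities $\ell_j\ge0$ describe $tL$ in Case 1, and a slightly smaller polygon with additional short edges in Case 2. To round its corners, define

$$F_i(v,\alpha)=(1-\alpha)\ell_i(v)+\alpha\ell_{i+1}(v)-R\alpha(1-\alpha),\qquad d_i(v)=\min_{\alpha\in[0,1]}F_i(v,\alpha),$$

$$\Omega=\{v\in V:d_i(v)\ge0\text{ for all }i\}.$$

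Think of $d_i$ as the depth inside the $i$th rounded wedge. Directly from the definition,

$$d_i\le\min(\ell_i,\ell_{i+1}),\quad\text{and}\quad d_i\ge0\ \text{ if }\min(\ell_i,\ell_{i+1})\ge0\text{ and }\max(\ell_i,\ell_{i+1})\ge R.\tag{3.1}$$

Hence, for $(x,t)\in V$,

$$\|x\|\le t-q\Lambda\log t-R\quad\Longrightarrow\quad(x,t)\in\Omega\quad\Longrightarrow\quad\|x\|\le t.\tag{3.2}$$

The functions in the next lemma come from the depths inside a slightly blunter and a slightly sharper wedge.

LEMMA 3.1. *There are constants $R$ and $C_1$, depending only on $\mathcal T$ and not on $\Lambda$ or $t_0$, such that for each $i$ there are functions $f_+,f_-:V\to\mathbf R$ with the following properties.*

(1) *Each of them changes by at most $C_1$ along an edge.*

(2) *$f_++f_-\ge0$ wherever $d_i\ge0$, and $f_++f_-\le C_1$ at every neighbor of a site with $d_i<0$.*

(3) *Suppose that $v=(x,t)$, $t>t_0$, $A\subset\mathbf Z^2$ and $x\notin\mathcal T(A)$. Then $v$ has predecessors $v^\pm=(x^\pm,t-1)$, possibly equal, such that*

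$$x^\pm\notin A,\qquad d_i(v^\pm)\ge d_i(v),\qquad f_\pm(v^\pm)\ge f_\pm(v)+1.$$

PROOF. Write $F=F_i$ and $d=d_i$, and put

$$k(\alpha)=(1-\alpha)k_i+\alpha k_{i+1},\qquad\phi_s(\alpha)=\langle k(\alpha),s\rangle-1\quad(s\in\mathcal N).$$

*Step 1: the constants.* The points $k_i$ and $k_{i+1}$ lie on a common edge of $\mathrm{co}(K)$, so the line through them supports $\mathrm{co}(K)$. On this line $w\ge1$, with equality only at points of $\partial K'$. We may thus choose $\eta\in(0,1/2)$ so small that:

(a) $w(k(\alpha))>1$ for all $\alpha\in[-\eta,1+\eta]\setminus\{0,1\}$;

(b) each of the finitely many affine functions $\phi_s$ has constant sign on each of the intervals $[-\eta,0)$, $(0,\eta]$, $[1-\eta,1)$ and $(1,1+\eta]$.

Next choose $\delta>0$ so that $w(k(\alpha))\ge1+4\delta$ on $[\eta,1-\eta]$. Then choose $h>0$ so that each $\phi_s$ varies by at most $\delta$ on intervals of length $2h$. The same $\eta,\delta,h$ can be used for all $i$. Set $R=C_0/h$.

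*Step 2: the functions.* Let $I^+=[\eta,1-\eta]$, $I=[0,1]$ and $I^-=[-\eta,1+\eta]$. Define

$$d^\pm(v)=\min_{\alpha\in I^\pm}F(v,\alpha),\qquad f_\pm(x,t)=\delta^{-1}d^\pm(x,t)\pm2t .$$

Each of $d,d^+,d^-$ changes by at most $2C_0$ along an edge, which gives (1). Completing the square,

$$F(v,\alpha)=F(v,a(v))+R(\alpha-a(v))^2,\qquad a(v)=\frac12+\frac{\ell_i(v)-\ell_{i+1}(v)}{2R}.$$

So the minimum of $F(v,\cdot)$ over an interval is attained at the point nearest to $a(v)$. Note that $a$ changes by at most $h$ along an edge. With $y=|a-\frac12|-\frac12$ and $g(y)=\max(y,0)^2$, we have

$$d^++d^--2d=R\,[g(y+\eta)+g(y-\eta)-2g(y)]\in[0,2R\eta^2].$$

As $f_++f_-=(d^++d^-)/\delta$, this gives (2).

*Step 3: the predecessors.* If $v'=(x-s,t-1)$ and $\alpha\in I^-$, then

$$F(v',\alpha)-F(v,\alpha)=\phi_s(\alpha)+\big((1-\alpha)q_i+\alpha q_{i+1}\big)\Lambda\log\frac t{t-1}\ \ge\ \phi_s(\alpha),$$

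because the $q_j$ either all vanish or all lie in $[1/2,1]$. Let $\beta^+,\beta,\beta^-$ be the points of $I^+,I,I^-$ nearest to $a(v')$. They are the minimizers at $v'$, and so

$$d(v')-d(v)\ge\phi_s(\beta),\qquad d^\pm(v')-d^\pm(v)\ge\phi_s(\beta^\pm).$$

It is therefore enough to find $s$ with $x-s\notin A$ and $\phi_s(\beta)\ge0$, and in addition with $\phi_s(\beta^+)\ge3\delta$ in the case of $v^+$, or $\phi_s(\beta^-)\ge-\delta$ in the case of $v^-$. For any $\alpha$ of our choice, Lemma 2.1(2) supplies an $s$ with

$$x-s\notin A,\qquad\phi_s(\alpha)\ge w(k(\alpha))-1.$$

For $v^+$, let $\alpha$ be the point of $I^+$ nearest to $a(v)$. Then $\phi_s(\alpha)\ge4\delta$ and $|\alpha-\beta^+|\le h$, so $\phi_s(\beta^+)\ge3\delta$. If $\beta\ne\beta^+$, then either $0\le\beta<\beta^+=\eta$ or $1-\eta=\beta^+<\beta\le1$. Thus $\phi_s(\beta)\ge0$ by (b).

For $v^-$, there are three possibilities.

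- If $-h\le a(v)\le1+h$, use the same $s$ as for $v^+$. Then $|\beta^--\beta|\le2h$, so $\phi_s(\beta^-)\ge-\delta$.
- If $a(v)<-h$, take $\alpha=-\eta$. By (a) and (b), $\phi_s\ge0$ on $[-\eta,0]$. This interval contains both $\beta$ and $\beta^-$, since $a(v')<0$.
- If $a(v)>1+h$, take $\alpha=1+\eta$. In the same way, $\phi_s\ge0$ on $[1,1+\eta]$, which contains $\beta$ and $\beta^-$. □

The second lemma says that only one wedge matters on a logarithmic scale. This is the reason for the additional edges in Case 2.

LEMMA 3.2. *One can choose $\Lambda$, depending only on $\mathcal T$, so that the following holds. For each $v=(x,t)\in\Omega$ there is an $i$ such that $\Omega$ and $\{d_i\ge0\}$ agree within graph distance $5\log t$ of $v$.*

PROOF. A point of $Q$ lies on at most two edges, and two such edges are consecutive. By compactness, there is a $\kappa>0$ such that for each $y\in Q$ some $i$ satisfies

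$$1-q_j-\langle k_j,y\rangle\ge\kappa\qquad\text{for all }j\ne i,i+1.$$

Set $\Lambda=(5C_0+R)/\kappa$ and $\lambda=\Lambda\log t\le t$. The edge normals of a sum of convex polygons are those of the summands, and support functions add. Hence $(t-\lambda)L+\lambda Q$ is the polygon defined by the inequalities $\langle k_j,\cdot\rangle\le t-q_j\lambda$. By (3.1) it contains $x$, so $x\in(t-\lambda)L+\lambda y$ for some $y\in Q$.

For the corresponding $i$, we get $\ell_j(v)\ge\kappa\lambda$ for all $j\ne i,i+1$. Within distance $5\log t$ of $v$, these $\ell_j$ are therefore at least $\kappa\lambda-5C_0\log t\ge R$. If $d_i\ge0$ at such a site, then $\ell_i,\ell_{i+1}\ge0$ there, and (3.1) shows that every other $d_j$ is nonnegative too. □

**4. Exact stability in Cases 1 and 2.** We start with the combinatorial step.

LEMMA 4.1. *Let $G$ be a finite connected graph whose vertices are linearly ordered, let $E$ be a set of vertices, and let $C_1\geq 0$. Suppose that two functions $f_+,f_-$ on the vertices satisfy these conditions.*

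(1) *Each of them changes by at most $C_1$ along an edge.*

(2) *$f_++f_-\ge0$ everywhere, and $f_++f_-\le C_1$ at each vertex with no earlier neighbor.*

(3) *Each vertex $v\notin E$ has earlier neighbors $v^\pm$ with $f_\pm(v^\pm)\ge f_\pm(v)+1$.*

*Then any two vertices, distinct or not, lie in a connected set $X$ with $|X|\le(3C_1+2)|X\cap E|$.*

PROOF. Put $b=3C_1+2$. We show by induction on $|G|$ that for all vertices $u,v$ there is a connected set $X\ni u,v$ with

$$|X|+f_+(u)+f_-(v)+2C_1+1\le b\,|X\cap E|.\tag{4.1}$$

This suffices, since by (2) we have $f_+(u)+f_-(v)\ge0$ after interchanging $u$ and $v$ if necessary.

If $G$ has one vertex, that vertex is in $E$ by (3), and (4.1) follows from (2). Otherwise let $y$ be the last vertex. Every component of $G\setminus\{y\}$ satisfies the hypotheses and contains a neighbor of $y$.

First let $u,v\ne y$. If they are in the same component, apply the induction hypothesis there. If not, let $y_1$ and $y_2$ be neighbors of $y$ in the components of $u$ and $v$, respectively. Induction gives disjoint sets $X_1$ for the pair $(u,y_1)$ and $X_2$ for the pair $(y_2,v)$. By (1) and (2), $f_-(y_1)+f_+(y_2)\ge-2C_1$. Adding the two instances of (4.1) therefore gives (4.1) for $X=X_1\cup\{y\}\cup X_2$. In both situations, (4.1) holds even if $y$ is not counted on its right side.

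Now let $y\in\{u,v\}$. If $y\notin E$, replace $u$ by $y^+$ if $u=y$, and $v$ by $y^-$ if $v=y$. Take the set just constructed for the new pair, and add $y$ to it. The replacement raised $f_+(u)+f_-(v)$ by at least $1$, which pays for the added vertex. If $y\in E$, do the same with any neighbor of $y$ in place of $y^\pm$. Adding $y$ and returning to the original pair raises the left side of (4.1) by at most $1+2C_1$, while counting $y$ raises the right side by $b$. □

Call a finite connected set $X\subset V$ *dense* if $|X|\le b|X\cap E|$, where $E$ is the set of errors, $b=3C_1+2$, and $C_1$ comes from Lemma 3.1. Let $D(v)$ be the supremum of the sizes of dense sets containing $v$, or $0$ if there are none.

At most $(2|\mathcal N|)^{2j}$ connected sets of size $j$ contain $v$, as one sees by walking around a spanning tree. Each of them is dense with probability at most $2^j(1-p)^{j/b}$. Define $p_0$ by $8|\mathcal N|^2(1-p_0)^{1/b}=1/(2e)$. For $p\ge p_0$ and $n\ge0$,

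$$P(D(v)>n)\le\sum_{j>n}(2e)^{-j}\le e^{-n}.\tag{4.2}$$

By (3.2), $\Omega$ has $O(t^2)$ sites at time $t$. So the event

$$\mathcal G=\{D(x,t)\le4\log t\text{ for all }(x,t)\in\Omega\}$$

has probability at least $1-C/t_0$, with $C$ depending only on $\mathcal T$. Let $B_t$, $t\ge t_0$, be the random dynamics started at time $t_0$ from $B_{t_0}=t_0L\cap\mathbf Z^2$.

LEMMA 4.2. *On $\mathcal G$, the following holds for all $(x,t)\in V$ and all integers $n\ge0$. If $x\notin B_t$ and $\|x\|\le t-q\Lambda\log t-R-n$, then $D(x,t)>n$.*

PROOF. Call $(x,t)\in\Omega$ a *hole* if $x\notin B_t$. By (3.2), there are finitely many holes at each time and none at time $t_0$. Order the holes by time, breaking ties arbitrarily. For a hole $v$, let $G(v)$ be its connected component among the holes up to and including $v$. We claim that *any two sites of $G(v)$ lie in a common dense set*, and prove this by induction on $v=(x,t)$.

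Each component of $G(v)\setminus\{v\}$ equals $G(y)$ for its last site $y$, and contains a neighbor $u$ of $v$. By induction, each site of this component shares a dense set with $u$, and that set has size at most $D(u)\le4\log t$. So $G(v)$ lies within distance $4\log t$ of $v$. By Lemma 3.2, there is an $i$ such that $\Omega$ and $\{d_i\ge0\}$ agree on $G(v)$ and on all its neighbors.

Take the functions $f_\pm$ of Lemma 3.1 for this $i$. We check the hypotheses of Lemma 4.1 on $G(v)$. Hypothesis (1) and the first half of (2) are immediate. Suppose that $(x',t')\in G(v)$ has no earlier neighbor in $G(v)$. Then $(x',t'-1)$ is not a hole, although $x'\notin B_{t'-1}$. Thus $d_i(x',t'-1)<0$, which gives the second half of (2). Finally, if $u=(x',t')\in G(v)$ is not an error, then $x'\notin\mathcal T(B_{t'-1})$. The predecessors $u^\pm$ of Lemma 3.1(3) are vacant and have $d_i\ge0$, so they are holes and belong to $G(v)$. This is (3), and Lemma 4.1 proves the claim.

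Now let $x,t,n$ be as in the statement. By (3.2), $(x,t-j)$ is a hole for $0\le j\le\min(n,t-t_0)$. There are no holes at time $t_0$, so $n<t-t_0$ and $(x,t-n)\in G(x,t)$. A dense set containing $(x,t)$ and $(x,t-n)$ has more than $n$ sites. □

PROOF OF THEOREM 1 IN CASES 1 AND 2. Let $p\ge p_0$. Almost surely, every $x$ has infinitely many times $t$ with $(x,t)\notin E$. By induction on $j$, each set $\mathcal T^j(A_0)$ is then eventually occupied. As $A_0$ fills space, there is a deterministic integer $\tau\ge0$ with

$$P(t_0L\cap\mathbf Z^2\subset A_{t_0+\tau})\ge1-1/t_0 .$$

Define $B_t$, $D$ and $\mathcal G$ from the shifted errors $\{(x,t):(x,t+\tau)\in E\}$. By monotonicity, there is an event $\mathcal G'\subset\mathcal G$ of probability at least $1-C/t_0$ on which $B_t\subset A_{t+\tau}$ for all $t\ge t_0$.

Apply Lemma 4.2 with $n=\lceil4\log t\rceil$. On $\mathcal G$, it shows that $B_t$ contains every site $x$ with $\|x\|\le t-(\Lambda+4)\log t-R-1$. Hence on $\mathcal G'$,

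$$(t-(\Lambda+5)\log t)L\cap\mathbf Z^2\subset A_t\qquad\text{for all large }t.$$

Neither $\Lambda$ nor $p_0$ depends on $t_0$, so letting $t_0\to\infty$ proves (S3). Together with (2.1), this gives (S1).

In Case 1 we have $q=0$. Given $\varepsilon>0$, choose $t_0$ and $n$ so that $1-P(\mathcal G')+e^{-n}\le\varepsilon$, and put $t_1=t_0+\tau+R+n$. For $t\ge t_1$ and $y\in(t-t_1)L\cap\mathbf Z^2$, Lemma 4.2 and (4.2) give

$$P(y\notin A_t)\le1-P(\mathcal G')+P(D(y,t-\tau)>n)\le\varepsilon .$$

Every point of $tL$ is within a bounded distance of such a $y$, uniformly in $t\ge t_1$. For $t<t_1$, every point of $tL$ is within a bounded distance of $A_0\subset A_t$. This proves (S2).

We turn to the lower bound in Case 2, where now $p<1$ is arbitrary. Choose $k\in\partial K'$ in the interior of an edge of $\mathrm{co}(K)$, and let $Z_t$ be its lag. Then $\langle k,\cdot\rangle$ attains its maximum on the polygon $L$ at a single corner $z$, so $|y-z|\le C(1-\langle k,y\rangle)$ for $y\in L$. The sites which could raise the maximum of $\langle k,\cdot\rangle$ over the occupied set at step $t$ form the set

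$$U_t=\{x\in\mathcal T(A_{t-1}):\ t-1-Z_{t-1}<\langle k,x\rangle\le t-Z_{t-1}\}.$$

By (2.1), $U_t$ lies within distance $C(Z_{t-1}+r+1)$ of $(t+r)z$. It also lies in a strip of width $1/|k|$. Hence $|U_t|\le C_2(Z_{t-1}+r+1)$ for a constant $C_2$. Say that step $t$ *stalls* if $U_t\times\{t\}\subset E$. In that case $Z_t=Z_{t-1}+1$.

Fix a large $t$ and let $n=\lfloor c\log t\rfloor$, where $c=c(p)>0$ is so small that $(1-p)^{C_2(n+1)}\ge t^{-1/2}$. While the lag is below $n-r$, each step stalls with conditional probability at least $t^{-1/2}$, given the past. If $Z_t<n-r$, then the lag has been below $n-r$ throughout, and fewer than $n$ steps have stalled. So one of $n$ disjoint blocks of $\lfloor t/n\rfloor$ steps contains no stall, and

$$P(Z_t<n-r)\le n\,(1-t^{-1/2})^{\lfloor t/n\rfloor}.$$

This is summable in $t$. The Borel–Cantelli lemma and (2.2) give the logarithmic lower bound. In particular, $P(\mathrm{dist}(tz,A_t)\le M)\to0$ for every $M$, so (S2) fails. □

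**5. Final remarks.**

REMARK 1 (Hypotheses). In [6] the CA is also required to be locally regular, and $-S$ is required to be sufficient whenever $S$ is. Neither condition was used above. The convention $\mathcal N=-\mathcal N$ is no restriction, since one can add to $\mathcal N$ sites which the rule ignores. The other results of [6], such as the existence of half-space velocities for all $p$, are neither used nor reproved here.

REMARK 2 (Other perturbations). In a general $p$-perturbation in the sense of [6], a vacant site which sees a sufficient set becomes occupied with probability at least $p$. Such a process can be coupled to lie between the standard perturbation and the deterministic CA. The positive assertions of Cases 1 and 2 therefore hold for it as well.

## REFERENCES

[1] AIZENMAN, M. and LEBOWITZ, J. L. (1988). Metastability effects in bootstrap percolation. *J. Phys. A* **21** 3801–3813.

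[2] BERMAN, P. and SIMON, J. (1988). Investigations of fault-tolerant networks of computers. In *Proc. 20th ACM Symposium on Theory of Computing* 66–77.

[3] DURRETT, R. and LIGGETT, T. M. (1981). The shape of the limit set in Richardson's growth model. *Ann. Probab.* **9** 186–193.

[4] GÁCS, P. (1995). A new version of Toom's proof. Technical report, Boston Univ. Revised version, arXiv:2105.05968.

[5] GRAVNER, J. and GRIFFEATH, D. (1996). First passage times for threshold growth dynamics on $\mathbf Z^2$. *Ann. Probab.* **24** 1752–1778.

[6] GRAVNER, J. and GRIFFEATH, D. (2006). Random growth models with polygonal shapes. *Ann. Probab.* **34** 181–218. arXiv:math/0505039.

[7] KINGMAN, J. F. C. (1975). The first birth problem for an age-dependent branching process. *Ann. Probab.* **3** 790–801.

[8] SWART, J. M., SZABÓ, R. and TONINELLI, C. (2022). Peierls bounds from Toom contours. arXiv:2202.10999.

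[9] TOOM, A. L. (1980). Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems* (R. L. Dobrushin and Ya. G. Sinai, eds.) 549–575. Dekker, New York.

[10] TOOM, A. (1994). On critical phenomena in interacting growth systems. Part II: Bounded growth. *J. Statist. Phys.* **74** 111–130.

[11] WILLSON, S. J. (1978). On convergence of configurations. *Discrete Math.* **23** 279–300.
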